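\documentclass[seceq,supplement]{ptptex}
\usepackage{amsmath,amssymb}

\title{Strong coupling 2-color QCD without the mean field approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}

\abst{Rigorous results are derived for strong coupling 2-color lattice QCD
 with staggered quarks at real chemical potential $\mu$. The mean field
 free energy is shown to be an upper bound on the exact one in every
 spatial dimension $d$. Its error is $O(d^{-1/2})$, uniformly in the
 temperature $T$, $\mu$ and the quark mass $m$. On lattices with two time
 slices we prove diquark condensation at nonzero baryon density. It holds
 in an explicit range of $\mu$ for $m=0$ and $d\ge5$, and at every point of
 the large-$d$ mean field superfluid region, massive quarks included, once
 $d$ is large enough.}

\begin{document}
\maketitle

\section{Introduction}
Dense quark matter is expected to be a superfluid, but it is hard to
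establish this from a gauge theory action. 2-color QCD is the natural
place to try, because its diquark is gauge invariant and its fermion
determinant stays real at finite chemical potential $\mu$.

The strong coupling limit of this theory was analysed in the mean field
approximation in Ref.~\citen{dagotto}. Nishida, Fukushima and
Hatsuda\cite{nishida,nfh} combined that approximation with the $1/d$
expansion and obtained the phase structure in the $T$-$\mu$-$m$ space.
Their picture has since been supported for $d=3$ by cluster simulations at
$m=0$\cite{cj} and by the tensor renormalization group at
$T=0$.\cite{sak} \ These works do not bound the error of the approximation
or prove that the condensate exists.

The closest rigorous work is that of Salmhofer and Seiler\cite{ss} at
$\mu=0$. They proved chiral long-range order for the gauge groups
$\mathrm{U}(N_c)$ with $N_c\le4$, and showed for $\mathrm U(1)$ that the
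mean field condensate becomes exact in infinite dimensions. Their tool is
the infrared bound,\cite{fss} \ which has also been applied to dimer and
loop models.\cite{taggi,ktw} \ It needs reflection positivity in spatial
planes. A real $\mu$ generally destroys this property, and for the same
reason the method is tied to half filling for lattice bosons.\cite{alssy}

In this article we get around that obstacle in two ways. For any even
temporal extent, H\"older's inequality reduces the free energy to a problem
on one time slice. This proves the formula of Refs.~\citen{nishida} and
\citen{nfh} with an explicit error. For temporal extent two, reflection
positivity survives at real $\mu$, and we use it to prove diquark
condensation. To our knowledge this is the first such proof at nonzero
baryon density. The condensation results require $d\ge5$, while the free
energy bounds hold for all $d$.

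\section{Formulation}
We take a lattice with $V=L^d$ spatial sites and $N=1/T$ time slices, where
$L\ge4$ and $N$ are even, and set $\Omega=NV$. The action at infinite
coupling is
\begin{align}
 -S={}&\sum_x\left\{2m\,\bar\chi\chi(x)+j\,(B_x+\bar B_x)\right\}\nonumber\\
 &+\sum_{x}\sum_{\nu=0}^d\eta_\nu(x)\kappa_\nu
 \left\{e^{\mu_\nu}\bar\chi(x)U_\nu(x)\chi(x+\hat\nu)
 -e^{-\mu_\nu}\bar\chi(x+\hat\nu)U^\dagger_\nu(x)\chi(x)\right\}.
\end{align}
Here $U_\nu\in\mathrm{SU}(2)$, $\eta_\nu$ is the staggered sign,
$\mu_\nu=\mu\delta_{\nu0}$, and $m,\mu,j\ge0$. The source $j$ couples to
the diquarks $B=\chi_1\chi_2$ and $\bar B=\bar\chi_2\bar\chi_1$, and is the
only term which breaks baryon number. We allow an anisotropy
$\kappa_0=\gamma>0$, with $\kappa_\nu=1$ otherwise. It serves to vary the
temperature at fixed $N$, as in Ref.~\citen{cj}. For $\gamma=1$ and $j=0$
this is the action of Ref.~\citen{nishida} after $\bar\chi\to-2\bar\chi$.
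The pressure, which is minus the free energy, is $p=\Omega^{-1}\log Z$.

Let $Q=B\bar B$, normalized by $\int Q=1$. The Pauli-G\"ursey triplet
\begin{align}
 \vec\phi=(B+\bar B,\ i(B-\bar B),\ \bar\chi\chi)
 \qquad\text{obeys}\qquad \phi_a\phi_b=2\delta_{ab}Q
\end{align}
on each site. Using $\det U=1$ and
$\int dU\,U_{ab}U^\dagger_{cd}=\frac12\delta_{ad}\delta_{bc}$, each link
integral gives exactly
\begin{align}
 \left(1+\tfrac12\kappa_\nu^2\phi_3\phi_3'\right)
 \left(1+\kappa_\nu^2e^{2\mu_\nu}\bar BB'\right)
 \left(1+\kappa_\nu^2e^{-2\mu_\nu}B\bar B'\right),
 \label{eq:link}
\end{align}
where primes refer to $x+\hat\nu$. Expanding these factors yields the known
representation by meson and baryon bonds.\cite{km,cj} \ Every site carries
either two factors $\phi_3$, or one $B$ and one $\bar B$. All weights are
nonnegative, and so are all correlators $\langle B_x\bar B_y\rangle$.

On a spatial link, Eq.~(\ref{eq:link}) equals
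\begin{align}
 K=1+\tfrac12\vec\phi\cdot\vec\phi\,'+QQ'=\sum_{\mathsf e}\mathsf e\,\mathsf e',
 \qquad \mathsf e\in\{1,\ \phi_a/\sqrt2,\ Q\}.
 \label{eq:K}
\end{align}
We call a polynomial in the $\phi_a$ \emph{real} if its coefficients are
real. Its integral is then real. On a temporal link, Eq.~(\ref{eq:link})
equals $\sum_s\omega_s^2\,s^*(x)s(x+\hat0)$. Here $s$ runs over
$(1,\phi_3/\sqrt2,Q,B,\bar B)$, the weights are
$\omega=(1,\gamma,\gamma^2,\gamma e^\mu,\gamma e^{-\mu})$, and $*$
exchanges $B$ and $\bar B$.

The transfer matrix of one site in external fields is
$t_{ss'}=\omega_s\omega_{s'}\int s^*s'e^{M\phi_3+JB+\bar J\bar B}$. For
$\gamma=1$ it reads
\begin{align}
 t(M,J,\bar J)=\begin{pmatrix}
 M^2+J\bar J&\sqrt2M&1&e^{\mu}\bar J&e^{-\mu}J\\
 \sqrt2M&1&0&0&0\\ 1&0&0&0&0\\
 e^{\mu}J&0&0&e^{2\mu}&0\\ e^{-\mu}\bar J&0&0&0&e^{-2\mu}\end{pmatrix}.
 \label{eq:t}
\end{align}
For general $\gamma$ one divides the arguments by $\gamma$ and multiplies
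the matrix by $\gamma^2$.

We need the Schatten norm $\|t\|_N$ for $M,J,\bar J\ge0$, and it is enough
to treat $\gamma=1$. Let $P$ be the matrix of the quadratic form
$2z_1z_3-z_2^2-2z_4z_5$. Then $P^2=1$ and $t^{\mathsf T}Pt=P$, so the
singular values of $t$ are symmetric under inversion. We write them as $1$,
$e^{\pm(E_++E_-)}$ and $e^{\pm(E_+-E_-)}$. With $C_\pm=2\cosh2E_\pm$ we have
\begin{align}
 C_+C_-&=(M^2+J\bar J)^2+4M^2+2(J^2+\bar J^2)\cosh2\mu+4\cosh^22\mu,\nonumber\\
 C_++C_-&=2(M^2+2)\cosh2\mu+J^2+\bar J^2\equiv H.
 \label{eq:C}
\end{align}
The first line is $\mathrm{tr}\,t^{\mathsf T}t-1$. The second follows from
$2(C_++C_-)^2=\det(1+t^{\mathsf T}t)=|\det(t+PtP)|$, since the blocks of
$t+PtP$ on the two eigenspaces of $P$ have determinants $H$ and $-2H$.

Solving Eq.~(\ref{eq:C}) at $J=\bar J$ and restoring $\gamma$, we obtain
\begin{align}
 W(M,J)&\equiv\log\|t(M,J,J)\|_N
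 =2\log\gamma+T\log\{1+4\cosh(E_+/T)\cosh(E_-/T)\},\nonumber\\
 \cosh E_\pm&=\sqrt{\Bigl(1+\frac{M^2}{4\gamma^2}\Bigr)\cosh^2\mu
 +\frac{J^2}{4\gamma^2}}\pm\frac{M}{2\gamma}\sinh\mu .
\end{align}
The matrix $t(M,J,J)$ is symmetric, so $e^{NW}=\mathrm{tr}\,t^N$ and $W$
increases with $M$ and $J$.

If unequal $J$ and $\bar J$ are replaced by their root mean square,
$C_++C_-$ is unchanged and $C_+C_-$ grows. Thus $C_+$ and $C_-$ move toward
each other. Now $\cosh NE$ is a Chebyshev polynomial in $\cosh2E$ with all
its zeros in $(-1,1)$, so it is log-concave on $[1,\infty)$. It follows that
\begin{align}
 \log\|t(M,J,\bar J)\|_N\le W\Bigl(M,\sqrt{(J^2+\bar J^2)/2}\Bigr).
 \label{eq:rms}
\end{align}

It is useful to multiply each spatial baryon bond by a weight $\lambda>0$.
We denote the resulting pressure by $p(\lambda)$, so that $p=p(1)$, and
define
\begin{align}
 p_{\rm MF}(\lambda)=\max_{\sigma,\Delta\ge0}
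 \Bigl\{W(2m+d\sigma,\,j+d\Delta)
 -\frac d2\Bigl(\sigma^2+\frac{\Delta^2}{\lambda}\Bigr)\Bigr\}.
 \label{eq:MF}
\end{align}
For $\lambda=\gamma=1$ and $j=0$, the expression in braces is exactly
$-F_{\rm eff}[\sigma,\Delta]$ of Ref.~\citen{nishida}. We also set
\begin{align}
 c(k)=\frac1d\sum_{\nu=1}^d\cos k_\nu,\qquad
 \delta_d=-\frac32\int_k\log(1-|c|),\qquad
 r_d=\int_k\frac1{1-c}-1,
\end{align}
where $\int_k$ is the normalized integral over the Brillouin zone. The
constant $r_d$ is the mean number of returns of the simple random walk. It
is known that $r_5=0.1563\ldots$ and $r_d=O(1/d)$.\cite{montroll} \ Moreover
$r_d$ decreases with $d$ by Jensen's inequality, since $c$ in dimension
$d+1$ is an average of $d+1$ copies of $c$ in dimension $d$.

Our analysis rests on three estimates.
\begin{enumerate}
\item A lower bound on $p$ is obtained from product trial states, first in
 the temporal direction and then in each spatial direction.
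\item An upper bound on $p(\lambda)$ is obtained by bosonization, with the
 integral over the auxiliary fields bounded as a whole.
\item For $N=2$, an infrared bound is obtained for the diquark correlator.
\end{enumerate}

\smallskip\noindent\emph{Step 1.}
We have $Z=\mathrm{Tr}\,\mathcal T^N$, where
\begin{align}
 \mathcal T_{ss'}=\int\prod_x\bigl(\omega_{s_x}\omega_{s'_x}s_x^*s'_x\,
 e^{2m\phi_3(x)+j\phi_1(x)}\bigr)\prod K
\end{align}
is an integral over one time slice. The matrix $\mathcal T$ is real and
symmetric, because $K$ is invariant under $*$. Hence
$Z^{1/N}=\|\mathcal T\|_N$.

Fix $\sigma,\Delta\ge0$. Put $t=t(2m+d\sigma,j+d\Delta,j+d\Delta)$ and
$X=t^{N-1}/\|t\|_N^{N-1}$, so that $\|X\|_{N/(N-1)}=1$. H\"older's
inequality gives
\begin{align}
 Z^{1/N}\ge\mathrm{Tr}\bigl(\mathcal T X^{\otimes V}\bigr)
 =\int\prod_x\Xi_x\prod K\equiv Y_d(\Xi),
\end{align}
with $\Xi=e^{2m\phi_3+j\phi_1}\sum_{s,s'}X_{s's}\omega_s\omega_{s'}s^*s'$.
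Since $X$ is real and symmetric, $B$ and $\bar B$ have equal real
coefficients in $\Xi$. Thus $\Xi$ is real for every $\mu$.

By Eq.~(\ref{eq:K}), $Y_d(\Xi)=\mathrm{Tr}\,\mathcal S^L$, where the
transfer matrix $\mathcal S$ along a spatial axis is real and symmetric in
the basis $\mathsf e$. As $L$ is even, this trace is at least the $L$th
power of any Rayleigh quotient of $\mathcal S$. We use the product vector
made of $e^{\vec\xi\cdot\vec\phi}$ with $\vec\xi=(\Delta,0,\sigma)/2$. Each
factor has components $(1,\sqrt2\,\vec\xi,\xi^2)$ and norm $1+\xi^2$, so
\begin{align}
 Y_d(\Xi)\ge
 \Bigl[Y_{d-1}\bigl(\Xi\,e^{2\vec\xi\cdot\vec\phi}/(1+\xi^2)^2\bigr)\Bigr]^L .
\end{align}
The new site weight is again real, and we iterate down to a single site.
There $\int\Xi\,e^{2d\vec\xi\cdot\vec\phi}=\mathrm{tr}(tX)=\|t\|_N$.
Therefore, in every finite volume,
\begin{align}
 p\ge\max_{\sigma,\Delta\ge0}\Bigl\{W(2m+d\sigma,j+d\Delta)
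 -2d\log\Bigl(1+\frac{\sigma^2+\Delta^2}4\Bigr)\Bigr\}\ge p_{\rm MF}(1).
 \label{eq:lower}
\end{align}

\smallskip\noindent\emph{Step 2.}
Let $(\lambda_1,\lambda_2,\lambda_3)=(\lambda,\lambda,1)$. We replace each
spatial link factor by $\exp(\frac12\sum_a\lambda_a\phi_a\phi_a')$. This only
raises the coefficient of $QQ'$ from $\lambda^2$ to $\lambda^2+\frac12$, so
it cannot decrease $Z$.

Let $A$ be the spatial adjacency matrix, whose eigenvalues are $2d\,c(k)$.
The product of the new factors on a slice is the average of
$\exp\sum_x\vec h_x\cdot\vec\phi_x$, with $h_a=(\lambda_aA/2)^{1/2}\zeta_a$.
The $\zeta_a$ are real standard Gaussian vectors, independent for each $a$
and each slice. The fields $h_a$ are complex, and
$\sum_x|h_{a,x}|^2=\frac12\lambda_a\,\zeta_a\cdot|A|\zeta_a$.

At fixed $h$, each spatial site contributes the trace of a product of $N$
matrices $t(2m+h_3,\,j+h_1+ih_2,\,j+h_1-ih_2)$. Their entries are polynomials
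with nonnegative coefficients, so the modulus of the trace is bounded by
replacing the three arguments with their moduli. H\"older's inequality and
Eq.~(\ref{eq:rms}) then give
\begin{align}
 Z\le\mathbb E\exp\sum_x
 W\Bigl(2m+|h_{3,x}|,\ j+\sqrt{|h_{1,x}|^2+|h_{2,x}|^2}\Bigr),
\end{align}
where the sum is over all $\Omega$ sites.

Let $p_\epsilon$ be the maximum (\ref{eq:MF}) with its quadratic term
multiplied by $1-\epsilon$, where $0<\epsilon<1$. Each summand is at most
$p_\epsilon+(1-\epsilon)\sum_a|h_{a,x}|^2/(2d\lambda_a)$. The Gaussian
integral can now be done:
\begin{align}
 Z\le e^{\Omega p_\epsilon}
 \det\bigl(1-(1-\epsilon)|A|/2d\bigr)^{-3N/2}.
\end{align}
We let $L\to\infty$ and then $\epsilon\to0$. Since $W$ grows only
logarithmically, $p_\epsilon\to p_{\rm MF}(\lambda)$, and we find
\begin{align}
 \limsup_{L\to\infty}p(\lambda)\le p_{\rm MF}(\lambda)+\delta_d .
 \label{eq:upper}
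\end{align}

\smallskip\noindent\emph{Step 3.}
Let $N=2$ and $\lambda=1$. The two temporal links at a spatial site join the
same pair of points in opposite directions. Their product is
\begin{align}
 1+\gamma^2\phi_3\phi_3'+\frac b2(\phi_1\phi_1'+\phi_2\phi_2')
 +(b^2+\gamma^4)QQ',\qquad b=2\gamma^2\cosh2\mu .
 \label{eq:column}
\end{align}
This is real although $\mu\ne0$, and it is the reason for taking $N=2$.

Let $\psi=\phi_a/\sqrt2$ with $a=1$ or $2$. Define $Z(\theta)$ by replacing
each spatial $K$ with $K^\theta=Ke^{\theta(\psi-\psi')-\theta^2/2}$, where
$\theta$ is an arbitrary real number on each link. In the basis $\mathsf e$,
the matrix of $K^\theta$ is
$e^{-\theta^2/2}e^{\theta n}e^{-\theta n^{\mathsf T}}$, where $n$ is
multiplication by $\psi$.

We claim that this matrix has norm at most one. On the two other components
of $\vec\phi$ it equals $e^{-\theta^2/2}$. On $(1,\psi,Q)$ it equals
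\begin{align}
 IDI+\tfrac12e^{-\theta^2/2}\,\mathrm{diag}(0,0,1),\qquad
 I=\mathrm{diag}(1,1,1/\sqrt2).
\end{align}
Here $D$ is the block of the unitary oscillator operator
$e^{\theta(\hat a^\dagger-\hat a)}
=e^{-\theta^2/2}e^{\theta\hat a^\dagger}e^{-\theta\hat a}$ on its three
lowest levels, so $\|D\|\le1$. A matrix element between vectors $z$ and $z'$
is thus bounded by $|Iz||Iz'|+\frac12|z_3z_3'|\le|z||z'|$, which proves the
claim.

Along a spatial axis we write
$Z(\theta)=\mathrm{Tr}\prod_{l=1}^L\mathcal S_l\mathcal K_l$. Each
$\mathcal K_l$ is a tensor product of the contractions just considered. Each
layer matrix $\mathcal S_l$ is real and symmetric, thanks to
Eq.~(\ref{eq:column}). Hence
$|Z(\theta)|\le\prod_l(\mathrm{Tr}\,\mathcal S_l^L)^{1/L}$. Each trace on the
right is again of the form $Z(\theta')$, where $\theta'$ vanishes along this
axis and along any axis where $\theta$ already vanished. After treating all
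$d$ axes we get $|Z(\theta)|\le Z(0)$.

Take $\theta=\epsilon(f_x-f_{x+\hat\nu})$ on both slices, with $f$ a real
function on the spatial lattice, and put $\mathcal L=2d-A$. The inequality
becomes
\begin{align}
 \Bigl\langle\exp\Bigl(\epsilon\sum_{x,\tau}(\mathcal Lf)_x\psi_{x,\tau}\Bigr)
 \Bigr\rangle\le\exp(\epsilon^2f\cdot\mathcal Lf),
\end{align}
where $\tau=0,1$ labels the slices. The term of order $\epsilon$ vanishes by
translation invariance. We compare the terms of order $\epsilon^2$ and
average over $a=1,2$. For
$\Gamma(x)=\frac12\sum_{\tau,\tau'}\langle B_{0,\tau}\bar B_{x,\tau'}\rangle$
this gives
\begin{align}
 \hat\Gamma(k)\le\frac1{2d\,(1-c(k))}\qquad(k\ne0).
 \label{eq:IR}
\end{align}

\section{Results and Discussions}

We begin with the free energy. Equations (\ref{eq:lower}) and
(\ref{eq:upper}) prove the following.

\medskip\noindent\textbf{Theorem 1.}
\emph{For all $d\ge1$, even $N$, $\gamma>0$ and $m,\mu,j\ge0$, every limit
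point of the pressure as $L\to\infty$ satisfies}
\begin{align}
 p_{\rm MF}\le p\le p_{\rm MF}+\delta_d .
\end{align}

The constant depends on $d$ alone, so the bounds persist as $T\to0$. From
$-\log(1-x)\le x+x^2/(1-x^2)$ and $\int_kc^2=1/2d$ we get, for $d\ge3$,
\begin{align}
 \delta_d\le\tfrac32\bigl\{(2d)^{-1/2}+r_d\bigr\}=O(d^{-1/2}).
\end{align}
Since $p$ is convex in $\mu$, the quark density $\rho=\partial p/\partial\mu$
obeys
\begin{align}
 \frac{p_{\rm MF}|_\mu-p_{\rm MF}|_{\mu-\epsilon}-\delta_d}{\epsilon}
 \le\rho\le
 \frac{p_{\rm MF}|_{\mu+\epsilon}-p_{\rm MF}|_\mu+\delta_d}{\epsilon}
 \label{eq:convex}
\end{align}
for $0<\epsilon\le\mu$. Convexity in $\log m$ and $\log j$ controls the
chiral and diquark condensates in the same way, at nonzero $m$ and $j$.

The lower bound is informative also for $d=3$. Let $\gamma=1$, $j=0$ and
$T\to0$. Hadamard's inequality for the fermion determinant gives
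$e^p\le4m^2+2d+2\cosh2\mu$, so the convex function $p-2\mu$ tends to zero as
$\mu\to\infty$. Hence $\rho<2$ wherever $p>2\mu$. Below the mean field
saturation point we have $p\ge p_{\rm MF}>2\mu$. The exact theory therefore
cannot saturate before the mean field $\mu_{\rm c}^{\rm up}$ of
Ref.~\citen{nishida}, for any $d$ and $m$.

We turn to spontaneous symmetry breaking, and take $N=2$ and $d\ge3$ from
now on. By convexity in $\log j$ there are sequences $L\to\infty$ along which
$p$ converges for all $j>0$, and we fix any of them. The diquark condensate
is
\begin{align}
 \bar\Delta=\lim_{j\downarrow0}\lim_{L\to\infty}\langle B+\bar B\rangle,
\end{align}
where $j$ runs through points at which the limiting pressure is
differentiable. Our bounds hold for every limit point, and other local
expectations are taken along the same subsequences. The normalization agrees
with that of $\Delta$ in Eq.~(\ref{eq:MF}).

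This condensate is related to the zero mode of $\Gamma$. A configuration
contains equally many sources $jB$ and $j\bar B$, say $\ell$ of each. Then
$j^2\sum_{x,y}\langle B_x\bar B_y\rangle=\langle\ell^2\rangle$, with both sums
over all $\Omega$ sites. At a point of differentiability, the exponential
Chebyshev inequality shows that $\ell/\Omega\in[0,1]$ converges in
probability to $\frac j2\,\partial p/\partial j$. Hence
$\hat\Gamma(0)/V\to\bar\Delta^2/2$.

Let $G_{\rm s}$ and $G_{\rm t}$ be the values of $\langle B_x\bar B_y\rangle$
for spatial and temporal nearest neighbours, and put
\begin{align}
 u=2d\,G_{\rm s},\qquad v=2d\,G_{\rm t},\qquad
 \beta=\frac b{2d}=\frac{\gamma^2\cosh2\mu}{d}.
\end{align}
Since all diquark correlators are nonnegative, for any $\alpha\ge0$ we have
\begin{align}
 \frac1V\sum_k(c(k)+\alpha)^2\,\hat\Gamma(k)\ge2\alpha G_{\rm s}+\alpha^2G_{\rm t}.
\end{align}
We insert Eq.~(\ref{eq:IR}) for $k\ne0$ and use
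$\int_k(c+\alpha)^2/(1-c)=(1+\alpha)^2r_d+\alpha^2$. The result is
\begin{align}
 d\,\bar\Delta^2\ge\frac{2\alpha u+\alpha^2(v-1)}{(1+\alpha)^2}-r_d .
 \label{eq:master}
\end{align}
The use of bond probabilities in place of a fixed spin length follows
Refs.~\citen{ss}, \citen{taggi} and \citen{ktw}. A shift of the Fourier
multiplier also appears in Ref.~\citen{ktw}.

There is a bound in the other direction. Cut the lattice into two mirror
halves across spatial links. By Eqs.~(\ref{eq:K}) and (\ref{eq:column}), the
expectation of a real polynomial on one half times its mirror image is a sum
of squares. Applying this to $\phi_1-\langle\phi_1\rangle$ and to $\phi_2$ at
a site next to the cut gives $\langle B\rangle^2\le G_{\rm s}$, that is,
\begin{align}
 d\,\bar\Delta^2\le2u .
 \label{eq:RP}
\end{align}

The probability that a given baryon bond $B_x\bar B_y$ is present equals its
weight in Eq.~(\ref{eq:link}) times $\langle B_x\bar B_y\rangle$. Summing
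over the possible origins of the factor $B_x$, we get
$j\langle B\rangle+u+\beta v=1-P_{\rm mes}$. Here $P_{\rm mes}$ is the
probability that $x$ carries $\phi_3^2$. In particular
$\langle B\rangle^2\le1/2d$, so the first term vanishes as $j\to0$. Counting
forward and backward temporal bonds also gives the density. Thus
\begin{align}
 u+\beta v=1-P_{\rm mes},\qquad \rho=2\beta v\tanh2\mu<2 .
 \label{eq:sum}
\end{align}

A condensate at $\mu>0$ implies $\rho>0$. To see this, let $\mathcal T_O$ be
the matrix $\mathcal T$ with $O=B_x\bar B_y$ inserted, for spatial
neighbours $x,y$. Then $\mathcal T_{O^*}=\mathcal T_O^{\mathsf T}$, and the
Schwarz inequality gives
\begin{align}
 \langle B_{x,0}\bar B_{y,0}\,\bar B_{x,1}B_{y,1}\rangle
 =\frac{\mathrm{Tr}\,\mathcal T_O\mathcal T_O^{\mathsf T}}{\mathrm{Tr}\,\mathcal T^2}
 \ge G_{\rm s}^2 .
\end{align}
Multiplied by $\gamma^4$, the left side is the probability that the bonds
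$B_{x,0}\bar B_{x,1}$ and $\bar B_{y,0}B_{y,1}$ both occur on the links from
slice $0$ to slice $1$. The first alone has probability
$\gamma^2e^{-2\mu}G_{\rm t}$, so $G_{\rm t}\ge\gamma^2e^{2\mu}G_{\rm s}^2$.
With Eqs.~(\ref{eq:RP}) and (\ref{eq:sum}), this shows that $0<\rho<2$
whenever $\bar\Delta>0$ and $\mu>0$.

In the chiral limit these inequalities give an explicit superfluid region.

\medskip\noindent\textbf{Theorem 2.}
\emph{Let $N=2$, $m=0$, $d\ge5$ and $\gamma^2\cosh2\mu\le d/3$. Then}
\begin{align}
 d\,\bar\Delta^2\ge\frac4{25}-r_d>0,
\end{align}
\emph{and $0<\rho<2$ if $\mu>0$.}

\medskip
Indeed, at $m=0$ a mesonic site lies on a closed loop of meson bonds, whose
weight is the product of $\kappa_\nu^2$ along it. The loop can be replaced by
a baryon loop of either orientation, as in the loop flip of Ref.~\citen{cj}.
The two orientations multiply the weight by mutually reciprocal factors,
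whose sum is at least $2$. The replacement is injective, so
$P_{\rm mes}\le1/3$. Since $\beta\le1/3$, Eq.~(\ref{eq:sum}) gives
$u+v/3\ge2/3$. Equation (\ref{eq:master}) with $\alpha=2/3$ now proves the
theorem, because $r_d\le r_5<0.16$. On the isotropic lattice with $d=5$, for
example, it covers $0\le\mu\le\frac12\log3$.

To reach massive quarks and the rest of the superfluid region, we combine the
infrared bound with the free energy bounds, in the spirit of Biskup and
Chayes.\cite{bc} \ The natural variables at large $d$ are $\beta$ and
\begin{align}
 g=\frac{\gamma^2}{2d},\qquad y_0=m\sqrt{\frac2d},\qquad
 y=\frac{2m+d\sigma}{\sqrt{2d}},\qquad w^2=\frac{d\Delta^2}2 .
\end{align}
Equation (\ref{eq:column}) gives
$e^{2W}=(M^2+J^2)^2+4\gamma^2M^2+2bJ^2+b^2+\gamma^4$. At $j=0$ we therefore
have $p_{\rm MF}(\lambda)=\log2d+\max f_\lambda$, where
\begin{align}
 f_\lambda=\tfrac12\log\bigl\{(R+\beta)^2-2(\beta-2g)y^2+g^2\bigr\}
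 -(y-y_0)^2-\frac{w^2}\lambda,\qquad R=y^2+w^2 .
\end{align}

Suppose $\beta>2g\ge0$. This excludes only the Pauli-G\"ursey symmetric case
$\beta=2g$. Then $f_1$ has a unique maximizer. To check this, write
\begin{align}
 f_1=\tfrac12\log(q^2+g^2)-R+2y_0y-y_0^2
\end{align}
on the convex set $R\ge y^2$, $y\ge y_0$. Here $q$ is the geometric mean of
the two positive affine functions $R+\beta\pm\sqrt{2(\beta-2g)}\,y$, and
$q\ge\beta>g$. Along any segment, $q$ is either strictly concave, or affine
and nonconstant. The function $\log(q^2+g^2)$ is increasing and strictly
concave for $q>g$. So $f_1$ is strictly concave in $(R,y)$. We denote the
value of $w$ at its maximizer by $w_*$. The mean field superfluid region is
the set where $w_*>0$.

\medskip\noindent\textbf{Theorem 3.}
\emph{Let $N=2$ and $d\to\infty$, with $(g,\beta,y_0)$ tending to finite
limits which satisfy $\beta>2g\ge0$. Then $u\to w_*^2$ and}
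\begin{align}
 \frac{w_*^4}{1+2w_*^2}\le\liminf_{d\to\infty}d\,\bar\Delta^2
 \le\limsup_{d\to\infty}d\,\bar\Delta^2\le2w_*^2 .
 \label{eq:large}
\end{align}
\emph{If $w_*>0$, then $\bar\Delta>0$ and $0<\rho<2$ for all sufficiently
large $d$. If $w_*=0$, then $d\,\bar\Delta^2\to0$.}

\medskip
Note that $L\to\infty$ and $j\to0$ are taken at fixed $d$. For the proof,
observe that $p(\lambda)$ is convex in $\log\lambda$, with slope $u$ at
$\lambda=1$. As in Eq.~(\ref{eq:convex}), the bounds (\ref{eq:lower}) and
(\ref{eq:upper}) give, after $j\to0$,
\begin{align}
 \frac{\max f_1-\max f_{e^{-\epsilon}}-\delta_d}\epsilon\le u\le
 \frac{\max f_{e^{\epsilon}}-\max f_1+\delta_d}\epsilon .
\end{align}
We let $d\to\infty$ and then $\epsilon\to0$. Since the maximizer of $f_1$ is
unique, both sides tend to $w_*^2$. Equation (\ref{eq:master}) with $v\ge0$
and $\alpha=u/(1+u)$ gives $d\,\bar\Delta^2\ge u^2/(1+2u)-r_d$. Together with
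Eq.~(\ref{eq:RP}) this proves Eq.~(\ref{eq:large}). The statement on $\rho$
follows because $\beta>2g$ forces $\mu>0$ for large $d$.

The region $w_*>0$ is found by asking when the stationary point of $f_1$ has
$R>y^2$. On the isotropic lattice $g\to0$, and this point is
$R+\beta=\beta/(\beta-2y_0^2)$, $y=y_0/(\beta-2y_0^2)$. The superfluid region
in the $\mu$-$m$ plane at $T=1/2$ is then
\begin{align}
 \beta\,(\beta-2y_0^2)(1-\beta+2y_0^2)>y_0^2,\qquad
 \beta=\frac{\cosh2\mu}d,\quad y_0^2=\frac{2m^2}d .
\end{align}
For a small nonzero $y_0$ it has both a lower and an upper edge in $\mu$. At
$m=0$ and arbitrary anisotropy the region is $\beta^2+g^2<\beta$, which
includes the melting of the condensate as $\gamma$ grows. The lower bounds of
Theorems 2 and 3 also hold at $j=0$, by the same proofs, with $\bar\Delta^2$
replaced by $\liminf_L4\Omega^{-2}\sum_{x,y}\langle B_x\bar B_y\rangle$. They
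therefore establish off-diagonal long-range order as well.

Several parts of the mean field picture remain unproved. We have not shown
condensation for $d=3$ or $4$, where $r_d$ is too large for our estimates, or
for $N\ge4$, where the product of the temporal links is not real. Equation
(\ref{eq:large}) fixes the order of magnitude of $\bar\Delta$ inside the
superfluid region, but not its limiting value. Outside that region it gives
$\bar\Delta=o(d^{-1/2})$, not $\bar\Delta=0$. The order of the transitions at
finite $d$ is also left open.

\end{document}
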